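\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\diam}[1]{\langle #1\rangle}
\newcommand{\mng}[1]{\llbracket #1\rrbracket}
\newcommand{\Par}{\ensuremath{\mathsf{Par}}}
\newcommand{\Clo}{\ensuremath{\mathsf{Clo}}}
\newcommand{\Call}{\mathsf{Call}}
\newcommand{\Capt}{\mathsf{cap}}
\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Incompleteness for Game Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
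\maketitle
\pagestyle{plain}

\begin{abstract}
Parikh conjectured that his Hilbert system for game logic is complete
over monotone neighbourhood models. Enqvist, Hansen, Kupke, Marti and
Venema (LICS 2019) published a proof, but it rests on the completeness
of a cyclic calculus that Kloibhofer later showed to be incomplete.

We show that this proof can be neither simplified nor repaired, because
the theorem is false. We give a valid formula, with only one iterated
game, that Parikh's system does not derive. The formula fails in a model
where iteration is a least fixpoint within a Boolean algebra of
admissible sets. The model is built from a well-founded recursion that
game logic cannot define. The argument is self-contained and uses no
automata and no cyclic proofs.
\end{abstract}

\section{Introduction}

\subsection{Game logic and Parikh's conjecture}

Parikh's game logic \cite{Parikh} describes what two players, Angel and
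Demon, can achieve in games assembled from atomic ones. It has the
program constructs of propositional dynamic logic together with a dual
operator, which exchanges the players. The formula $\diam{\gamma}\phi$
says that Angel can play $\gamma$ so as to end in a state satisfying
$\phi$. Parikh gave a Hilbert system $\Par$ for the logic and conjectured
that it derives every valid formula. This is known to hold for the
fragment without duals and for the fragment without iteration
\cite{Parikh,PP}.

\subsection{The state of the problem}

The conjecture is the main theorem of Enqvist, Hansen, Kupke, Marti and
Venema \cite{EHKMV}. They start from the cyclic calculus $\Clo$ of
Afshari and Leigh \cite{AL} and transform its proofs, in four steps, into
$\Par$-derivations. Kloibhofer \cite{Kl} then found a valid sequent that
$\Clo$ does not prove. This broke the argument without deciding the
conjecture, which he listed as an open question. Abou El Wafa and Platzer
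\cite{AP} also record it as open, and prove completeness for an extension
of Parikh's calculus.

Related logics do have complete axiomatisations by fixpoint induction.
Examples are the monotone $\mu$-calculus \cite{ESV} and flat fixpoint
logics whose iterated terms obey syntactic restrictions \cite{SaV,ScV}.
Game logic, however, is less expressive than the $\mu$-calculus
\cite{BGL}, so it has fewer induction hypotheses available.

\subsection{Main result and approach}

This work began as a search for a simpler proof of the main theorem of
\cite{EHKMV}. We do not give one. Instead we refute the theorem, by
constructing a valid formula $\xi$ that is not derivable in $\Par$. There
are three steps.

1) We consider a recursion with eight variables, called \emph{sorts}, and
the dual recursion. The formula $\xi$ says that the two cannot both
succeed. To fit them into a single iteration, we let the iteration forget
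the current sort and recover it from \emph{advice} supplied by auxiliary
atomic games. The advice is unambiguous provided that the two recursions
are incompatible at earlier stages. So $\xi$ is valid, by induction on
stages.

2) Without advice, game logic cannot define the result of the recursion,
even on a well-founded model. This yields two ultrafilters that disagree
on the result but agree on every definable set.

3) We stack copies of that model and use the ultrafilters to pass advice
from each level to the next. A set is admissible if it is eventually
equal to one definable set. We show that all iterations have least
fixpoints among the admissible sets, so that $\Par$ is sound for the
resulting structure, and that $\xi$ fails in it.

Proving underivability by restricting the admissible sets is a classical
method in modal logic \cite{Th,vB}. Fixpoints relative to admissible sets
appear in \cite{AKM}. The obstacle in step~2 is that a loop has only one
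exit. Its closest precedents are Milner's graphs that no star expression
describes \cite{Mi} and the variable hierarchy theorem of Berwanger,
Gr\"adel and Lenzi \cite{BGL}. We prove the version we need from scratch.
The only outside results used are the Knaster--Tarski theorem and the
ultrafilter lemma.

\subsection{Outline}

Section~\ref{sec:basics} presents the logic and states the theorem.
Sections~\ref{sec:formula}, \ref{sec:undef} and~\ref{sec:model} contain
the formula, the undefinability result and the model.
Section~\ref{sec:inc} combines them, and Section~\ref{sec:concl}
discusses consequences.

\section{Game logic and Parikh's system}
\label{sec:basics}

\subsection{Syntax and semantics}

Fix countably infinite sets of atomic propositions $p$ and atomic games
$g$. Our counterexample uses two of the former and 28 of the latter.
Formulas and games are given by
\begin{align*}
\phi &::= p \mid \neg\phi \mid \phi\lor\phi \mid \diam{\gamma}\phi,\\
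\gamma &::= g \mid \gamma;\gamma \mid \gamma\sqcup\gamma \mid \gamma^*
  \mid \gamma^d \mid \phi?.
\end{align*}
The other Boolean connectives and $\top,\bot$ are abbreviations. We write
$-X$ for the complement of $X$, and order tuples componentwise.

\begin{definition}\label{def:model}
Consider a set $S$, a Boolean subalgebra $\bbA$ of $\wp(S)$, sets
$\mng{p}\in\bbA$ and monotone maps $E_g\colon\bbA\to\bbA$. Interpret
$\neg$ and $\lor$ by complement and union, and put
\begin{align*}
\mng{\diam{\gamma}\phi} &= E_\gamma(\mng{\phi}), &
E_{\gamma;\delta}(X) &= E_\gamma(E_\delta(X)),\\
E_{\phi?}(X) &= \mng{\phi}\cap X, &
E_{\gamma\sqcup\delta}(X) &= E_\gamma(X)\cup E_\delta(X),\\
E_{\gamma^d}(X) &= -E_\gamma(-X).
\end{align*}
Let $E_{\gamma^*}(X)$ be the least $Y\in\bbA$ with
$X\cup E_\gamma(Y)\subseteq Y$. The structure is a \emph{general model}
if these least elements always exist. It is a \emph{game model} if
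$\bbA=\wp(S)$, in which case they do. A formula is \emph{valid} if it is
true at all states of all game models.
\end{definition}

Game models are the monotone neighbourhood models of \cite{EHKMV}. In any
general model every $E_\gamma$ is monotone. In particular,
\begin{equation}\label{eq:meet}
\text{if $E_g(X)$ meets $E_{g^d}(Y)$, then $X$ meets $Y$,}
\end{equation}
because $X\subseteq -Y$ gives $E_g(X)\subseteq -E_{g^d}(Y)$.

A \emph{term} is built from a variable $X$ and Boolean formulas $\chi$
using $\lor$, $\land$, $\diam{g}$ and $\diam{g^d}$. A term $T$ can be
applied to formulas and to sets. There is a game $\gamma_T$ without
iteration such that $E_{\gamma_T}(X)=T(X)$ in every general model. To
obtain it, translate $X$ as $\top?$, a constant $\chi$ as
$\chi?;(\bot?)^d$, disjunction as $\gamma\sqcup\delta$, conjunction as
$(\gamma^d\sqcup\delta^d)^d$, and the modalities as $g;\gamma$ and
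$g^d;\gamma$.

\subsection{Parikh's Hilbert system}

The axioms of $\Par$ are the propositional tautologies and
\begin{align*}
\diam{\gamma;\delta}\phi &\leftrightarrow \diam{\gamma}\diam{\delta}\phi,\\
\diam{\gamma\sqcup\delta}\phi &\leftrightarrow
   \diam{\gamma}\phi\lor\diam{\delta}\phi,\\
\diam{\gamma^*}\phi &\leftrightarrow
   \phi\lor\diam{\gamma}\diam{\gamma^*}\phi,\\
\diam{\psi?}\phi &\leftrightarrow \psi\land\phi,\\
\diam{\gamma^d}\phi &\leftrightarrow \neg\diam{\gamma}\neg\phi.
\end{align*}
Its rules are modus ponens, monotonicity and bar induction:
\[
\frac{\phi\quad\phi\to\psi}{\psi}\qquad
\frac{\phi\to\psi}{\diam{\gamma}\phi\to\diam{\gamma}\psi}\qquad
\frac{\diam{\gamma}\phi\to\phi}{\diam{\gamma^*}\phi\to\phi}.
\]
The following is our main result. It is proved in Section~\ref{sec:inc}.

\begin{theorem}[Incompleteness of $\Par$]\label{thm:main}
There is a valid formula $\xi$ such that $\Par\nvdash\xi$.
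\end{theorem}

Underivability will come from the next observation.

\begin{lemma}\label{lem:sound}
Every theorem of $\Par$ is true at all states of every general model.
\end{lemma}
\begin{proof}
The least prefixed point of a monotone map on $\bbA$ is a fixpoint, which
gives the axiom for $\gamma^*$. If $E_\gamma(X)\subseteq X$, then $X$ is
one of the sets $Y$ in the definition of $E_{\gamma^*}(X)$, which gives
bar induction. The other cases are immediate.
\end{proof}

\section{A valid formula}
\label{sec:formula}

\subsection{The formula}

There are four \emph{colours} $0,1,2,3$. Put $0^+=1$, $1^+=2$, $2^+=3$
and $3^+=2$. For each colour $\kappa$ fix a set $Q_\kappa$ of
\emph{sorts}. These sets are disjoint, and
\[
Q_0=\{r\},\qquad Q_1=\{s\},\qquad |Q_2|=|Q_3|=3.
\]
A sort is \emph{even} or \emph{odd} according to its colour. If
$q\in Q_\kappa$ and $p\in Q_{\kappa^+}$, we write $q\to p$, and call $qp$
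an \emph{edge} and $p$ a \emph{successor} of $q$. Every edge changes the
parity.

Take distinct atomic games $g_{qp}$ for the 22 edges and $a_q$ for the
six sorts in $Q_2\cup Q_3$. Let $c_0,\dots,c_3$ be the four mutually
exclusive conjunctions of literals in two atomic propositions.

\begin{definition}\label{def:xi}
Start from the terms
\[
A_r = c_0\land X,\qquad B_r=\diam{g_{rs}^d}(c_1\land X).
\]
The \emph{guard} of a sort $q\in Q_\kappa$ is
\[
G_q = c_\kappa\land\bigwedge_{p\in Q_\kappa\setminus\{q\}}
   \bigl(\diam{a_q}A_r\land\diam{a_p^d}B_r\bigr).
\]
In particular $G_r=c_0$ and $G_s=c_1$. For every sort $q$ put
\[
\hat A_q=\bigwedge_{q\to p}\diam{g_{qp}}A_p,\qquad
\hat B_q=\bigvee_{q\to p}\diam{g_{qp}^d}B_p,
\]
where
\[
\begin{array}{lll}
A_q=G_q\land X, & B_q=\hat B_q & \text{for even } q,\\[2pt]
A_q=\hat A_q, & B_q=G_q\land X & \text{for odd } q.
\end{array}
\]
This is not circular, since edges change the parity, and it agrees with
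the initial definition of $A_r$ and $B_r$. Finally, put
\begin{gather*}
T=\bigvee_{q\text{ even}}(G_q\land\hat A_q)\ \lor
  \bigvee_{q\text{ odd}}(G_q\land\hat B_q),\\
\zeta=\diam{\gamma_T^*}\bot,\qquad
\xi=\neg\bigl(A_r(\zeta)\land B_r(\zeta)\bigr).
\end{gather*}
\end{definition}

Thus $X$ carries the $A$-recursion at even states and the dual
$B$-recursion at odd states. The guards ensure that a recursion resumes
with the sort at which it stopped.

\subsection{Validity}

\begin{proposition}\label{prop:valid}
The formula $\xi$ is valid.
\end{proposition}
\begin{proof}
In a game model, the sets $Z_\alpha=\bigcup_{\beta<\alpha}T(Z_\beta)$
increase with the ordinal $\alpha$ and stabilise at $\mng{\zeta}$. We
show by induction on $\alpha$ that $A_q(Z_\alpha)$ and $B_q(Z_\alpha)$
are disjoint for all $q$.

Write $Z=Z_\alpha$. Call $q$ \emph{safe} if $G_q(Z)$ is disjoint from
$G_p(Z)$ for all $p\neq q$. A state in $G_q(Z)\cap Z$ lies in
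$T(Z_\beta)$ for some $\beta<\alpha$. If $q$ is safe, the state must
satisfy the disjunct of $T(Z_\beta)$ indexed by $q$, since
$G_p(Z_\beta)\subseteq G_p(Z)$ for all $p$. So for safe $q$ we have
\begin{equation}\label{eq:safe}
\begin{aligned}
A_q(Z)&\subseteq\textstyle\bigcup_{\beta<\alpha}\hat A_q(Z_\beta)
  &&\text{if $q$ is even,}\\
B_q(Z)&\subseteq\textstyle\bigcup_{\beta<\alpha}\hat B_q(Z_\beta)
  &&\text{if $q$ is odd.}
\end{aligned}
\end{equation}

We claim that $A_q(Z)$ and $B_q(Z)$ are disjoint whenever $q$ and its
successors are safe. Suppose that they meet and that $q$ is even; the odd
case is symmetric. By \eqref{eq:safe}, $\hat A_q(Z_\beta)$ meets
$B_q(Z)=\hat B_q(Z)$ for some $\beta<\alpha$. By \eqref{eq:meet}, there
is a successor $p$ of $q$ such that $A_p(Z_\beta)=\hat A_p(Z_\beta)$
meets $B_p(Z)$. By \eqref{eq:safe} again, $\hat A_p(Z_\beta)$ meets
$\hat B_p(Z_{\beta'})$ for some $\beta'<\alpha$. By \eqref{eq:meet},
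$A_{p'}(Z_\beta)$ meets $B_{p'}(Z_{\beta'})$ for some sort $p'$. This
contradicts the induction hypothesis at $\max(\beta,\beta')$.

The sorts $r$ and $s$ are safe, each being alone in its colour. So
$A_r(Z)$ and $B_r(Z)$ are disjoint. For distinct $q,p$ of the same
colour, $G_q$ has the conjunct $\diam{a_q}A_r$ and $G_p$ has the conjunct
$\diam{a_q^d}B_r$. Hence $G_q(Z)$ and $G_p(Z)$ are disjoint, by
\eqref{eq:meet}. So all sorts are safe, and the claim applies to each of
them.
\end{proof}

\section{An undefinable recursion}
\label{sec:undef}

\subsection{The well-founded model}

\begin{definition}
The set $U$ of \emph{points} is generated inductively. A point of sort
$q$ is a pair $(q,N)$, where $N$ is defined on the edges $q'p$ such that
$q'$ has the colour of $q$, and $N(q'p)$ is a finite family of finite
sets of previously generated points of sort $p$. The construction starts
because $\emptyset$ and $\{\emptyset\}$ are such families. Let $U_q$ be
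the set of points of sort $q$. A point has the colour of its sort.

The game model $\bbU$ has state set $U$. The formula $c_\kappa$ holds
exactly at the points of colour $\kappa$. For an edge $e$, we put
$(q,N)\in E_{g_e}(X)$ iff $N(e)$ is defined and has a member contained in
$X$. All other atomic games have the constant value $\emptyset$, and all
other atomic propositions are false. Let $\bbB$ be the Boolean algebra of
the sets $\mng{\phi}$ in $\bbU$.

Define $\Psi\subseteq U$ by recursion on points: $(q,N)\in\Psi$ iff, for
every successor $p$ of $q$, some member of $N(qp)$ is contained in
$\Psi$. A set $X$, or a formula defining it, \emph{captures} the sort $q$
if $X\cap U_q=\Psi\cap U_q$.
\end{definition}

The aim of this section is the following result.

\begin{proposition}\label{prop:undef}
No formula captures $r$.
\end{proposition}

\subsection{Calls}

A \emph{call} is a pair $(g,\chi)$ of an atomic game and a formula, its
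\emph{argument}. We define finite sets of calls by recursion on the first
entry of $\Call$:
\begin{align*}
\Call(p)&=\emptyset,\qquad \Call(\neg\phi)=\Call(\phi),\\
\Call(\phi\lor\psi)&=\Call(\phi)\cup\Call(\psi),\\
\Call(\diam{\gamma}\phi)&=\Call(\gamma,\phi)\cup\Call(\phi),\\
\Call(g,\phi)&=\{(g,\phi)\},\\
\Call(\psi?,\phi)&=\Call(\psi),\\
\Call(\gamma\sqcup\delta,\phi)&=\Call(\gamma,\phi)\cup\Call(\delta,\phi),\\
\Call(\gamma;\delta,\phi)&=\Call(\gamma,\diam{\delta}\phi)\cup\Call(\delta,\phi),\\
\Call(\gamma^d,\phi)&=\Call(\gamma,\neg\phi),\\
\Call(\gamma^*,\phi)&=\Call(\gamma,\diam{\gamma^*}\phi).
\end{align*}
Two points \emph{agree} on a formula if it has the same truth value at
both. They \emph{match} on a set $K$ of calls if they have the same
colour and agree on $\diam{g}\chi$ for all $(g,\chi)\in K$.

Item~2 of the next lemma expresses that a game has a single exit: what
follows the game affects it only through one truth value per point.

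\begin{lemma}\label{lem:calls}
Let $u,v\in U$.
\begin{enumerate}
\item If $u,v$ match on $\Call(\phi)$, then they agree on $\phi$ and on
all arguments of calls in $\Call(\phi)$.
\item If $u,v$ match on $\Call(\gamma,\phi)$ and agree on $\phi$, then
they agree on $\diam{\gamma}\phi$ and on all arguments of calls in
$\Call(\gamma,\phi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use simultaneous induction, on $\phi$ in item~1 and on $\gamma$ in
item~2, and add the following statement about $\gamma$.
\begin{itemize}
\item[$(*)$] Let $u,v$ match on $\Call(\gamma,\phi)$ and let
$X\subseteq\mng{\phi}\subseteq X'$. If $u\in X$ implies $v\in X'$, then
$u\in E_\gamma(X)$ implies $v\in E_\gamma(X')$.
\end{itemize}
For atomic $\gamma$, $(*)$ follows from monotonicity and agreement on
$\diam{\gamma}\phi$. Tests use item~1. Choice and composition follow
directly from the induction hypothesis. For $\gamma^d$, apply the
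hypothesis to $-X'\subseteq\mng{\neg\phi}\subseteq -X$, with $u$ and $v$
exchanged.

For $\gamma^*$, put $Y=E_{\gamma^*}(X)$ and $Y'=E_{\gamma^*}(X')$, and
suppose $v\notin Y'$. Then $v\notin X'$, so $u\notin X$. Also
$v\notin E_\gamma(Y')$. The hypothesis for $\gamma$, applied to
$Y\setminus\{u\}\subseteq\mng{\diam{\gamma^*}\phi}\subseteq Y'$, gives
$u\notin E_\gamma(Y\setminus\{u\})$. Hence
$X\cup E_\gamma(Y\setminus\{u\})\subseteq Y\setminus\{u\}$. As $Y$ is
least, $u\notin Y$.

In item~2, agreement on $\diam{\gamma}\phi$ follows from $(*)$ with
$X=X'=\mng{\phi}$. Agreement on the arguments follows from the induction
hypothesis. Indeed, the second entries in the clauses for $\Call$ are
$\phi$, $\neg\phi$, $\diam{\delta}\phi$ and $\diam{\gamma^*}\phi$, and in
each clause we already know that $u,v$ agree on the entry concerned. The
inductive steps for item~1 are immediate from the hypothesis.
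\end{proof}

\subsection{Undefinability}

\begin{proof}[Proof of Proposition~\ref{prop:undef}]
Suppose that $\theta$ captures $r$. For each sort $p$ choose a finite set
$H_p\subseteq U_p$ with the following property. For every argument $\chi$
of a call in $\Call(\theta)$ that does not capture $p$, the sets
$\mng{\chi}$ and $\Psi$ differ on $H_p$. Put
\begin{align*}
N_p^1&=\{H_p\cap\Psi\},\\
N_p^0&=\{(H_p\cap\Psi)\cup\{u\} \mid u\in H_p\setminus\Psi\}.
\end{align*}
A set $X$ includes a member of exactly one of these two families iff
$X\cap H_p=\Psi\cap H_p$, and then that family is $N_p^1$.

For a sort $q$ and a set $D$ of edges, let $t(q,D)$ be the point $(q,N)$
where $N(q'p)=N_p^0$ if $q'p\in D$, and $N(q'p)=N_p^1$ otherwise. For
$K\subseteq\Call(\theta)$, let $\Capt(K)$ be the set of sorts $p$ such
that $K$ contains a call $(g_{qp},\chi)$ in which $\chi$ captures $p$. We
have:
\begin{itemize}
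\item[(a)] $t(q,D)\in\Psi$ iff no edge in $D$ starts at $q$.
\item[(b)] If $q,q'$ have the same colour, then $t(q,D)$ and $t(q',D)$
agree on all formulas, by Lemma~\ref{lem:calls}(1).
\item[(c)] If all edges in $D\cup D'$ end in a sort $p\notin\Capt(K)$,
then $t(q,D)$ and $t(q,D')$ match on $K$, by the choice of $H_p$.
\end{itemize}

\smallskip\noindent\textsc{Claim.}
If $K\subseteq\Call(\theta)$ has the form $\Call(\phi)$ or
$\Call(\gamma,\phi)$, then $\Capt(K)$ contains at most one sort of each
colour.

\smallskip
We follow the recursion defining $\Call$. The claim is clear if
$|K|\leq1$. Otherwise $K$ is a union of at most two sets covered by the
induction hypothesis, so $\Capt(K)$ has at most two sorts of each colour.
Suppose that it contains distinct $q,q'\in Q_\kappa$, captured by
arguments $\chi,\chi'$ of calls in $K$. Then $\kappa\in\{2,3\}$, so
$Q_{\kappa^+}$ has three elements, and one of them, say $p$, is outside
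$\Capt(K)$. By (c), the three points
\[
t(q,\emptyset),\qquad t(q,\{qp\}),\qquad t(q,\{q'p\})
\]
match on $K$. Two of them agree on $\phi$. By Lemma~\ref{lem:calls},
these two agree on both $\chi$ and $\chi'$. But by (a) and (b), the truth
values of $(\chi,\chi')$ at the three points are $(1,1)$, $(0,1)$ and
$(1,0)$. This contradiction proves the claim.

Now let $K=\Call(\theta)$. If $q$ is captured by $\theta$ or by the
argument of a call in $K$, then every successor $p$ of $q$ is in
$\Capt(K)$. Otherwise $t(q,\emptyset)$ and $t(q,\{qp\})$ would agree on
the capturing formula, by (c) and Lemma~\ref{lem:calls}(1), contrary to
(a). Applying this to $r$ gives $s\in\Capt(K)$. Applying it to $s$ then
gives $Q_2\subseteq\Capt(K)$, contrary to the claim.
\end{proof}

\begin{corollary}\label{cor:uf}
There are ultrafilters $\cU_0,\cU_1$ on $U$ with
\[
U_r\cap\Psi\in\cU_0,\quad U_r\setminus\Psi\in\cU_1,\quad
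\cU_0\cap\bbB=\cU_1\cap\bbB.
\]
\end{corollary}
\begin{proof}
If $B,B'\in\bbB$ include $U_r\cap\Psi$ and $U_r\setminus\Psi$
respectively, then they meet, since otherwise $B$ would capture $r$. So
all such $B$ and $B'$ lie in one ultrafilter $\cU$ of $\bbB$. Every
member of $\cU$ meets both $U_r\cap\Psi$ and $U_r\setminus\Psi$, since
otherwise its complement would be in $\cU$. Hence $\cU$ together with
either set extends to an ultrafilter on $U$.
\end{proof}

\section{A general model}
\label{sec:model}

\subsection{The structure}

Let $W=\omega\times\{0,1\}\times U$. The \emph{level} of a state
$(n,\eps,u)$ is $n$, and its sort is that of $u$. The state is
\emph{informed} if the colour of $u$ has parity $\eps$. For
$X\subseteq W$ put
\[
X_{n,\eps}=\{u\mid(n,\eps,u)\in X\},
\]
and let $X[n,\eps]$ be $1$ if $X_{n,\eps}\in\cU_\eps$, and $0$ otherwise.
``For large $n$'' means for all but finitely many $n$.

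Call $X$ \emph{admissible} if there is $B\in\bbB$ with $X_{n,\eps}=B$ for
large $n$ and both $\eps$. The admissible sets form a Boolean algebra
$\bbA$. By Corollary~\ref{cor:uf}, for admissible $X$ the bit $X[n,\eps]$
has a single value $X[\infty]$ for large $n$ and both $\eps$. The maps
$X\mapsto X[n,\eps]$ and $X\mapsto X[\infty]$ are Boolean homomorphisms.

\begin{definition}
A \emph{reader} is a map $R\colon\{0,1\}\times\wp(W)\to\wp(W)$ with the
following properties. Level $0$ of $R(b,X)$ depends on neither $b$ nor
$X$. For $n\geq1$, the truth value of $(n,\eps,u)\in R(b,X)$ is given by
one of the expressions
\[
b,\qquad b\lor X[n-1,\delta],\qquad b\land X[n-1,\delta].
\]
The choice of the expression and of $\delta\in\{0,1\}$ depends only on
$(\eps,u)$, and at uninformed states the expression is $b$. For
admissible $X$ we write $R(X)$ for $R(X[\infty],X)$.
\end{definition}

Readers are monotone in both arguments. If $X$ is admissible then so is
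$R(X)$, since its truth value on large levels is constantly $X[\infty]$.
If $R$ is a reader, so is its dual $R^d(b,X)=-R(1-b,-X)$.

\begin{definition}
For $q\in Q_2\cup Q_3$, let $\Adv_q$ be the following reader. On level
$0$ it holds exactly at the states of sort $q$. On level $n\geq1$ its
value is
\[
\begin{array}{ll}
b\lor X[n-1,0] & \text{at informed states of sort $q$,}\\
b\land X[n-1,1] & \text{at the other informed states,}\\
b & \text{at uninformed states.}
\end{array}
\]
The structure $\bbW$ has state set $W$, algebra $\bbA$, and
$E_{a_q}(X)=\Adv_q(X)$. The atomic propositions and all other atomic
games are interpreted as in $\bbU$, separately on each copy
$\{n\}\times\{\eps\}\times U$.
\end{definition}

The rest of this section proves the following.

\begin{proposition}\label{prop:general}
The structure $\bbW$ is a general model.
\end{proposition}

\subsection{Presentations}

We need an induction hypothesis that separates the work done inside each
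copy of $U$ from the work done by readers.

Call $F\colon\wp(W)^m\to\wp(W)$ \emph{local} if there are monotone maps
$F_{n,\eps}\colon\wp(U)^m\to\wp(U)$ such that
\[
F(X^1,\dots,X^m)_{n,\eps}=F_{n,\eps}(X^1_{n,\eps},\dots,X^m_{n,\eps}),
\]
and such that, for large $n$ and both $\eps$, $F_{n,\eps}$ is a single
map $F_\infty$ that sends $\bbB^m$ into $\bbB$. Local maps preserve
admissibility. They are closed under union, composition and the dual
$F^d(\vec X)=-F(-\vec X)$.

\begin{definition}
A \emph{presentation} of $E\colon\bbA\to\bbA$ consists of a number
$k\geq0$, local maps $F,F_1,\dots,F_k$ of arity $1+k$, readers
$R_1,\dots,R_k$, and a monotone map $O\colon\bbA\to\bbA^k$, such that:
\begin{itemize}
\item[(P1)] for each $C\in\bbB^k$ there is a game $\gamma$ such that
$F_\infty(\cdot,C)$ is the map $E_\gamma$ of $\bbU$;
\item[(P2)] $E(X)=F(X,O(X))$ for all $X\in\bbA$;
\item[(P3)] $O_i(X)=R_i(F_i(X,O(X)))$ for all $X\in\bbA$ and all $i$.
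\end{itemize}
\end{definition}

One should think of a game with $k$ occurrences of the games $a_q$. Then
$F_i$ computes the input to the $i$th occurrence, and $O_i$ is its
output. Note that a map with a presentation is monotone.

\begin{lemma}\label{lem:easy}
The maps $E_g$ of $\bbW$, and the maps $X\mapsto Y\cap X$ for $Y\in\bbA$,
have presentations. Maps with presentations are closed under union,
composition and dual.
\end{lemma}
\begin{proof}
For $E_{a_q}$ take $k=1$, $F(X,C)=C$, $F_1(X,C)=X$, $R_1=\Adv_q$ and
$O=E_{a_q}$. Here (P1) holds because the game $\chi?;(\bot?)^d$ has the
constant value $\mng{\chi}$. For the other basic maps take $k=0$.

Let $E$ and $E'$ have presentations, the second written with primes. For
the union, use the main map $F(X,C)\cup F'(X,C')$, all maps $F_i(X,C)$
and $F'_j(X,C')$ with their readers, and the output map
$X\mapsto(O(X),O'(X))$. For $E\circ E'$, use the main map
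$F(F'(X,C'),C)$, the maps $F_i(F'(X,C'),C)$ and $F'_j(X,C')$ with their
readers, and the output map $X\mapsto(O(E'(X)),O'(X))$. For the dual,
replace $F$, $F_i$, $R_i$ and $O$ by their duals. In each case (P1) is
witnessed by the corresponding operation on games, and (P2) and (P3)
follow by substitution.
\end{proof}

\subsection{Iteration}

\begin{lemma}\label{lem:star}
Let $E$ have a presentation. Then for each $X\in\bbA$ there is a least
$Y\in\bbA$ with $X\cup E(Y)\subseteq Y$. Moreover, the map $E^*$ that
sends $X$ to this $Y$ has a presentation.
\end{lemma}
\begin{proof}
Let $F^*(X,C)$ be the least fixpoint of $Y\mapsto X\cup F(Y,C)$ in the
full lattice $\wp(W)$, and put
\[
F_i^*(X,C)=F_i(F^*(X,C),C).
\]
This fixpoint is computed copy by copy. If $F_\infty(\cdot,C)$ is
$E_\gamma$ in $\bbU$, then $F^*_\infty(\cdot,C)$ is $E_{\gamma^*}$. Hence
$F^*$ is local and satisfies (P1), and the maps $F_i^*$ are local.

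Fix $X\in\bbA$. The plan is to guess the limit bits of the $k$ inputs,
solve the resulting equations, and raise the guess until it is correct.
For $b\in\{0,1\}^k$ define a monotone map on $\wp(W)^k$ by
\[
\Theta_b(C)_i=R_i(b_i,F_i^*(X,C)).
\]
Level $0$ of $\Theta_b(C)$ is independent of $C$, and level $n+1$ depends
only on level $n$ of $C$. So $\Theta_b$ has exactly one fixpoint $O^b$.
By the Knaster--Tarski theorem,
\begin{equation}\label{eq:kt}
\begin{aligned}
\Theta_b(C)\subseteq C&\ \Longrightarrow\ O^b\subseteq C,\\
C\subseteq\Theta_b(C)&\ \Longrightarrow\ C\subseteq O^b.
\end{aligned}
\end{equation}
Put $Y^b=F^*(X,O^b)$ and $I_i^b=F_i(Y^b,O^b)$, so that
$O_i^b=R_i(b_i,I_i^b)$. These sets need not be admissible. By
\eqref{eq:kt}, they all increase with $b$.

For admissible $Z$ put $I_i(Z)=F_i(Z,O(Z))$ and
$\ell_i(Z)=I_i(Z)[\infty]$. These are monotone in $Z$, and (P3) says that
$O_i(Z)=R_i(\ell_i(Z),I_i(Z))$. Call $Z$ \emph{closed} if it is
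admissible and $X\cup E(Z)\subseteq Z$.

\smallskip\noindent\textsc{Claim 1.}
\begin{itemize}
\item[(i)] If $Z$ is closed and $b\leq\ell(Z)$, then $O^b\subseteq O(Z)$,
$Y^b\subseteq Z$ and $I^b\subseteq I(Z)$.
\item[(ii)] If $Z$ is admissible, $Z\subseteq Y^b$ and $\ell(Z)\leq b$,
then $O(Z)\subseteq O^b$ and $I(Z)\subseteq I^b$.
\end{itemize}

For (i), closedness and (P2) give $F^*(X,O(Z))\subseteq Z$. Hence
$F_i^*(X,O(Z))\subseteq I_i(Z)$ and $\Theta_b(O(Z))\subseteq O(Z)$. By
\eqref{eq:kt}, $O^b\subseteq O(Z)$, and the other two inclusions follow.

For (ii), put $C=O(Z)\cup O^b$. Then $F^*(X,C)\supseteq Y^b\supseteq Z$,
so $F_i^*(X,C)\supseteq I_i(Z)$ and $\Theta_b(C)\supseteq O(Z)$. Also
$\Theta_b(C)\supseteq\Theta_b(O^b)=O^b$. By \eqref{eq:kt},
$C\subseteq O^b$, and both inclusions follow. This proves Claim~1.

\smallskip
Call $b$ \emph{supported} if $b_i\leq I_i^b[n,\eps]$ for all $i$, both
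$\eps$ and large $n$. Define $\bar b\in\{0,1\}^k$ by setting
$\bar b_i=1$ iff $I_i^b[n,\eps]=1$ for infinitely many pairs $(n,\eps)$.

\smallskip\noindent\textsc{Claim 2.}
If $b$ is supported, then $b\leq\bar b$ and $\bar b$ is supported.

\smallskip
The inequality is clear. For all $i$, both $\delta$ and large $n$ we have
\[
b_i\leq I_i^b[n-1,\delta]\leq\bar b_i
\quad\text{and}\quad
b_i\leq I_i^{\bar b}[n-1,\delta].
\]
So on large levels the following holds. The truth value of $O_i^b$ is at
most $\bar b_i$ where $R_i$ uses the expression with $\lor$, and is $b_i$
elsewhere. The truth value of $O_i^{\bar b}$ is at least $b_i$ where
$R_i$ uses the expression with $\land$, and is $\bar b_i$ elsewhere.

Define $M^\eps,L^\eps\in\wp(U)^k$ by their truth values. The set
$M_i^\eps$ has value $\bar b_i$ at those $u$ for which $R_i$ uses $\lor$
at $(\eps,u)$, and value $b_i$ elsewhere. The set $L_i^\eps$ has value
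$\bar b_i$ at those $u$ whose colour has parity $\eps$, and value $b_i$
elsewhere. Then $L^\eps\in\bbB^k$, since colours are definable, and
$M^\eps\subseteq L^\eps$, since $\lor$ is used only at informed states.
For large $n$ the preceding paragraph gives
\begin{equation}\label{eq:sandwich}
O^b_{n,\eps}\subseteq M^\eps\subseteq O^{\bar b}_{n,\eps},
\qquad
L^\eps\subseteq O^{\bar b}_{n,1-\eps}.
\end{equation}
The last inclusion uses that a point whose colour has parity $\eps$ is
uninformed in the copy $(n,1-\eps)$.

Since $X$ is admissible and $F_i^*$ is local, $F_i^*(X,\cdot)$ acts on
all copies of large level as one monotone map
$\Phi_i\colon\wp(U)^k\to\wp(U)$, which sends $\bbB^k$ into $\bbB$. Thus
$(I_i^b)_{n,\eps}=\Phi_i(O^b_{n,\eps})$ for large $n$, and likewise for
$\bar b$.

Suppose $\bar b_i=1$. Then for some $\eps$ there are infinitely many $n$
with $\Phi_i(O^b_{n,\eps})\in\cU_\eps$. By \eqref{eq:sandwich},
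$\Phi_i(M^\eps)\in\cU_\eps$, and therefore $I_i^{\bar b}[n,\eps]=1$ for
large $n$. The larger set $\Phi_i(L^\eps)$ is also in $\cU_\eps$. It
belongs to $\bbB$, so it is in $\cU_{1-\eps}$ by Corollary~\ref{cor:uf}.
By \eqref{eq:sandwich} again, $I_i^{\bar b}[n,1-\eps]=1$ for large $n$.
This proves Claim~2.

\smallskip
Call $b$ \emph{low} if $b\leq\ell(Z)$ for every closed $Z$. The zero
vector is low and supported. Choose $b$ maximal among the low supported
vectors, and put $Y=Y^b$.

By Claim~1(i), $\bar b$ is low. So Claim~2 and maximality give
$\bar b=b$. This means that $I_i^b[n,\eps]=b_i$ for both $\eps$ and large
$n$, and hence that $O_i^b$ has the constant truth value $b_i$ on large
levels. So $O^b$ is admissible, and therefore so is $Y$. By Claim~1(i),
$Y$ is contained in every closed set. It follows that $\ell(Y)$ is low.

The vector $b'=b\lor\ell(Y)$ is thus low. It is also supported, because
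$I^{b'}$ contains $I^b$ and, by Claim~1(ii), contains $I(Y)$. By
maximality, $\ell(Y)\leq b$. Now Claim~1(ii) gives $O(Y)\subseteq O^b$,
whence
\[
X\cup E(Y)\subseteq X\cup F(Y,O^b)=Y.
\]
So $Y$ is the least closed set, and $E^*(X)=Y$ exists.

Finally, Claim~1(i) with $Z=Y$ gives $O^b\subseteq O(Y)$. So $O^b=O(Y)$
and $Y=F^*(X,O(Y))$. The map $E^*$ is monotone by its definition, hence
so is $O^*=O\circ E^*$. We conclude that $F^*$, the $F_i^*$, the $R_i$
and $O^*$ form a presentation of $E^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
By simultaneous induction, using Lemmas~\ref{lem:easy}
and~\ref{lem:star}, every $\mng{\phi}$ is defined and admissible, and
every $E_\gamma$ is defined and has a presentation.
\end{proof}

\section{Incompleteness via the general model}
\label{sec:inc}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The formula $\xi$ of Definition~\ref{def:xi} is valid by
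Proposition~\ref{prop:valid}. By Lemma~\ref{lem:sound} and
Proposition~\ref{prop:general}, it suffices to show that $\xi$ fails at
some state of $\bbW$.

Let $Z=\mng{\zeta}$ in $\bbW$, so that $T(Z)\subseteq Z$. We evaluate all
terms at $Z$ and omit this argument. We prove that for every $n$ and
every point $u=(q,N)$,
\begin{equation}\label{eq:truth}
\begin{aligned}
u\in\Psi&\ \Longrightarrow\ (n,0,u)\in A_q,\\
u\notin\Psi&\ \Longrightarrow\ (n,1,u)\in B_q.
\end{aligned}
\end{equation}
The proof is by induction on $n$, with an inner induction on $u$. Note
that \eqref{eq:truth} for all points on level $n$ gives
\begin{equation}\label{eq:roots}
A_r[n,0]=B_r[n,1]=1,
\end{equation}
because $U_r\cap\Psi\in\cU_0$ and $U_r\setminus\Psi\in\cU_1$.

First, every informed state of level $n$ and sort $q$ lies in $G_q$. This
is trivial for $q\in\{r,s\}$, and for $n=0$ it follows from the
definition of the readers on level $0$. Otherwise use \eqref{eq:roots}
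for $n-1$. Since $A_r[n-1,0]=1$, the state is in $\Adv_q(A_r)$. Since
$(-B_r)[n-1,1]=0$, it is outside $\Adv_p(-B_r)$ for every $p\neq q$. So
it satisfies all conjuncts of $G_q$.

Suppose $u\in\Psi$. For every successor $p$ of $q$, some member of
$N(qp)$ is contained in $\Psi$, and hence in $(A_p)_{n,0}$ by the inner
hypothesis. So $(n,0,u)\in\hat A_q$. For odd $q$ this is what we need.
For even $q$ the state is informed, so it lies in
$G_q\cap\hat A_q\subseteq T\subseteq Z$, and therefore in
$G_q\cap Z=A_q$.

Suppose $u\notin\Psi$. For some successor $p$ of $q$, every member of
$N(qp)$ contains a point outside $\Psi$, and hence meets $(B_p)_{n,1}$ by
the inner hypothesis. So $(n,1,u)\in\hat B_q$. For even $q$ this is what
we need. For odd $q$ the state is informed, so it lies in
$G_q\cap\hat B_q\subseteq T\subseteq Z$, and therefore in
$G_q\cap Z=B_q$.

Thus \eqref{eq:roots} holds for all $n$. The sets $A_r$ and $B_r$ are
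admissible, so $A_r[\infty]=B_r[\infty]=1$. Hence
$(A_r\cap B_r)[\infty]=1$. In particular $A_r\cap B_r$ is not empty, and
$\xi$ fails at its elements.
\end{proof}

\section{Conclusion}
\label{sec:concl}

Parikh's system is sound but not complete over monotone neighbourhood
models. The failure already occurs for a formula with one iterated game,
whose body contains no iteration.

\subsection{Discussion}

The proof of Proposition~\ref{prop:valid} uses the ordinal stages of a
fixpoint, whereas bar induction can only use invariants that are formulas
of game logic. The model $\bbW$ shows that these do not suffice. It also
validates Park's rule, which infers $\diam{\gamma^*}\phi\to\psi$ from
$\phi\lor\diam{\gamma}\psi\to\psi$, so adopting that rule does not help.
A complete calculus, such as that of \cite{AP}, must contain a principle
that fails in some general model.

The transformations in \cite{EHKMV} from $\mathsf{CloM}$ through
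$\mathsf{CloG}$ and $\mathsf{G}$ to $\Par$ do not depend on the
completeness of $\Clo$. We have neither used nor rechecked them. If they
are correct, then Theorem~\ref{thm:main} shows that these three sequent
calculi are incomplete as well.

\subsection{Future research}

Our models are not relational. The argument therefore does not decide
whether $\Par$, extended with the normality axioms for atomic games, is
complete over Kripke models. We have also made no attempt to minimise
$\xi$, and it would be useful to know which fragments with both duals and
iteration $\Par$ does axiomatise.

\end{document}
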